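\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathbb K}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\Inst}{\operatorname{Inst}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\cre}{\operatorname{cr}}
\newcommand{\pD}[1]{{}^{\mathrm p}\!D^{\geq #1}}

\begin{document}

\title[Vanishing cohomology of map-germs]{The degrees and the monodromy of the vanishing cohomology of map-germs}
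\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{58K15, 58K60, 32S30, 32S40, 32S60}

\begin{abstract}
Consider a $\cK$-finite map-germ $(\C^n,S)\to(\C^p,0)$ whose instability locus has dimension $d$. For all $n$, $p$ and $d$, we determine exactly the degrees in which the image or the discriminant of a perturbation can have reduced cohomology, and the largest size of a Jordan block of the monodromy in each degree. Nothing is assumed about the corank, the multiple point spaces or the unfolding. Apart from one degree, which only occurs for multi-germs, all the bounds are attained simultaneously by one mono-germ of corank one. This removes dimensional correctness from a theorem of Liu, Pe\~nafort Sanchis and Zach, and replaces their quadratic bound for Jordan blocks by the optimal one, which is linear.
\end{abstract}

\maketitle

\section{Introduction}

In this paper we determine which degrees and which Jordan blocks occur in the vanishing cohomology of map-germs with an instability locus of given dimension. Our starting point is the work of Liu, Pe\~nafort Sanchis and Zach \cite{LPZ}, whose bounds we extend to all $\cK$-finite germs and bring into their optimal form. Cohomology has complex coefficients when no others are indicated.

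\subsection{The Milnor fibration}
Let $M_g$ be the Milnor fibre of a germ $g\colon(\C^{n+1},0)\to(\C,0)$ with critical locus of dimension $d$. By a theorem of Kato and Matsumoto \cite{KM}, $\tilde H^q(M_g)$ vanishes unless $n-d\leq q\leq n$. By the monodromy theorem, the monodromy on this group has roots of unity as eigenvalues and Jordan blocks of size at most $q+1$. Examples of Malgrange \cite{Mal} show that this size is reached. We look for an equally complete picture for map-germs.

\subsection{The fibration defined by an unfolding}
Let $f\colon(\C^n,S)\to(\C^p,0)$ be a holomorphic germ at a finite set $S$. Write $\Sigma(f)$ for the locus where $\mathrm df$ is not surjective and $\Delta(f)=f(\Sigma(f))$ for the discriminant. All our germs are \emph{$\cK$-finite}, meaning that $f|_{\Sigma(f)}$ is finite. When $p>n$, this says that $f$ is finite, and $\Delta(f)$ is its image. The \emph{instability locus} $\Inst(f)$ is the analytic set of target points over which $f$ is not stable. We assume that $f$ is not stable and put $d=\dim\Inst(f)$, so that $0\leq d\leq\min(n,p-1)$.

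Let $F=(f_t,t)$ be a one-parameter unfolding of $f$. The Milnor--L\^e fibration of the function $t$ on $\Delta(F)$ has fibre $\Delta(f_\delta)$, where $f_\delta$ is taken over a small ball $B_\epsilon\subset\C^p$ and $0<|\delta|\ll\epsilon$. The map $f_\delta$ is called a \emph{perturbation} of $f$. It need not be stable; when it is, $F$ is a \emph{stabilisation}. We denote the monodromy of the fibration by $h$, and write $Y_\delta=\Delta(f_\delta)$ if $p>n$.

For stable perturbations of germs with $d=0$, the topology of the fibre was described by Mond \cite{Mo} for $p=n+1$ and by Damon and Mond \cite{DM} for $p\leq n$. The case $p>n+1$ is due to Goryunov and Mond \cite{GM} and to Houston \cite{H1,H3}. For $d>0$, the first bounds were obtained by Pe\~nafort Sanchis and Zach \cite{PZ} in corank one. The following results are proved in \cite{LPZ}, with complex coefficients. Here
\[
n_k=kn-(k-1)p
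\]
is the expected dimension of the $k$-th multiple point space $D^k(f)$.
\begin{enumerate}
\item[(a)] If $p\leq n+1$, the reduced cohomology of $\Delta(f_\delta)$ lies in degrees $[p-1-d,p-1]$.
\item[(b)] Let $p>n+1$ and let $f$ be a \emph{dimensionally correct} mono-germ, that is, each $D^k(f)$ is empty or of dimension $n_k$. Then the reduced cohomology lies in the degrees $n_k+k-1-s$ with $k\geq2$, $n_k\geq 0$ and $0\leq s\leq d$.
\item[(c)] If $p>n$, $f$ is a mono-germ of corank one and $F$ is stable, the Jordan blocks of $h$ in degree $q$ have size at most $q(q+1)/2$. If moreover $d=0$ and $p>n+1$, the bound in degree $n_k+k-1$ is $n_k+1$.
\end{enumerate}

Two phenomena have to be accounted for in a general statement.

\begin{ex}\label{exExcess}
The germ $(x,y)\mapsto(x,y^2,y^3,0)$ has $d=1$. As observed in \cite{LPZ}, the image of its perturbation $(x,y^2,y^3+\delta y(x^2-\delta),0)$ has cohomology in degree $2$, which is not on the list in (b). This perturbation has a curve of double points, where finitely many are expected. For germs of corank one with $d=0$, such unexpected cohomology of unstable perturbations was studied by Gim\'enez Conejero \cite{GC}.
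\end{ex}

\begin{ex}\label{exExceptional}
Three planes through a line in $\C^3$ can be moved so as to bound a triangular prism. The resulting class in degree $1$ is created by the disappearance of the triple points. Classes of this kind require several branches. For $d=0$ they are described in \cite{H3}.
\end{ex}

\section{Main Results}

The answer is expressed by certain intervals of integers, which depend only on $n$, $p$ and $d$.

\begin{definition}\label{defBands}
If $p\leq n$, there is a single \emph{band}, $I_1=[p-1-d,p-1]$. If $p>n$, let $\kappa$ be the least integer $k\geq2$ with $n_k\leq d$. The \emph{bands} are then
\begin{align*}
I_k&=[\,n_k+k-1-d,\ n_k+k-1\,]\qquad(2\leq k<\kappa),\\
I_\kappa&=[\,\kappa-1,\ \min(n,\kappa-1+d)\,].
\end{align*}
In both cases we put
\[
J(q)=\begin{cases}q-k+2&\text{if $k$ is the least index with $q\in I_k$,}\\0&\text{if $q$ lies in no band.}\end{cases}
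\]
For $p>n$, we call $q$ an \emph{excess degree} if $I_\kappa$ is the only band containing $q$ and $q>n_\kappa+\kappa-1$. If $p>n$ and $n_\kappa<d$, we call $\kappa-2$ the \emph{exceptional degree}.
\end{definition}

Both endpoints of $I_k$ are non-increasing functions of $k$. In particular, the exceptional degree lies below all bands. The classes in Examples \ref{exExcess} and \ref{exExceptional} lie in an excess degree and in the exceptional degree, respectively.

\begin{thm}\label{thmDegrees}
Let $f\colon(\C^n,S)\to(\C^p,0)$ be a $\cK$-finite germ with $d=\dim\Inst(f)$, let $f_\delta$ be any perturbation and let $A$ be any abelian group. Then $\tilde H^q(\Delta(f_\delta);A)=0$ in each of the following cases:
\begin{enumerate}
\item $q$ lies in no band and is not the exceptional degree;
\item $q$ is the exceptional degree and $|S|<\kappa$, for instance $f$ is a mono-germ;
\item $q$ is an excess degree, and $f_\delta$ is stable or $f$ is dimensionally correct.
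\end{enumerate}
\end{thm}

\begin{thm}\label{thmMonodromy}
For any one-parameter unfolding of a $\cK$-finite germ, the eigenvalues of $h$ on $\tilde H^q(\Delta(f_\delta))$ are roots of unity. If $q$ is not the exceptional degree, the Jordan blocks have size at most $J(q)$. In the exceptional degree, $h$ is the identity.
\end{thm}

The next theorem shows that these bounds are optimal for every triple $(n,p,d)$, and that they can be reached in all bands at once. Corank one means that $\mathrm df_0$ has rank $\min(n,p)-1$.

\begin{thm}\label{thmConverse}
Let $n,p\geq1$ and $0\leq d\leq\min(n,p-1)$.
\begin{enumerate}
\item For each $q$ lying in a band, let $E^q$ be a finite-dimensional complex vector space with an automorphism whose eigenvalues are roots of unity and whose Jordan blocks have size at most $J(q)$. Then there are a $\cK$-finite mono-germ $f\colon(\C^n,0)\to(\C^p,0)$ of corank one with $\dim\Inst(f)=d$, and a one-parameter unfolding $F$ of $f$, with equivariant surjections
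\[
\tilde H^q(\Delta(f_\delta))\longrightarrow E^q\qquad\text{for all these $q$.}
\]
If $E^q=0$ in the excess degrees, $F$ can be taken to be a stabilisation.
\item If there is an exceptional degree, there are multi-germs of immersions with $\dim\Inst(f)=d$, and stable perturbations of them, whose Betti number in that degree is arbitrarily large.
\end{enumerate}
\end{thm}

Thus the degrees which occur for mono-germs are exactly those in the bands. The optimal size of Jordan blocks is $q+1$ for $p\leq n$, and $q$ for $p=n+1$, throughout the bands.

\begin{ex}
Let $(n,p,d)=(16,21,2)$, the case worked out in \cite{LPZ}. Here $\kappa=4$, and the non-zero values of $J$ are
\[
\begin{array}{c|ccc|ccc|ccc}
q&3&4&5&6&7&8&10&11&12\\\hline
J(q)&1&2&3&5&6&7&10&11&12
\end{array}
\]
Dropping dimensional correctness adds precisely the excess degree $5$ and, for germs with at least four branches, the exceptional degree $2$. There is never any cohomology in degree $9$. In degree $12$, the bound $q(q+1)/2$ would be $78$.
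\end{ex}

\begin{rem}
The plan of the proof of Theorem \ref{thmDegrees} is that of \cite{LPZ}: one takes vanishing cycles of the alternating complex of \cite{GM} and notes that they are supported on $\Inst(f)$. In place of Houston's perversity theorem \cite{H2}, we prove a one-sided estimate which holds for every finite map and in every characteristic (Proposition \ref{propPolynomial}). We also truncate the complex, so that each cohomology group is computed by a single sheaf (Proposition \ref{propReduction}). This avoids the extensions which make the bound in (c) quadratic.
\end{rem}

\subsection{Some remarks on generality}

\begin{rem}
Theorem \ref{thmConverse} describes the quotients of the vanishing cohomology. It does not say which $E^q$ occur as the whole of $\tilde H^q$; for that there are further conditions, such as being defined over $\mathbb Q$.
\end{rem}

\begin{rem}
Optimality refers to arbitrary unfoldings and to stabilisations. We do not determine the best bound in all dimensions under the extra hypothesis that $F$ itself is stable. For $p=n+1$, Example \ref{exStable} shows that blocks of size $n$ still occur in degree $n$ under that hypothesis.
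\end{rem}

\section{Preliminaries}

\subsection{Stability}
We use the following standard facts, for which we refer to \cite{MN}.
\begin{enumerate}
\item[(S1)] A germ is stable, that is, all its unfoldings are trivial, if and only if $\theta(f)=T\cA_e(f)+f^*\mathfrak m_p\,\theta(f)$. In a holomorphic family of finite maps, the pairs formed by a target point and a parameter at which this fails form a closed analytic set. A multi-germ of immersions is stable if and only if its branches are in general position.
\item[(S2)] A stable map is generically one-to-one on its critical locus. If $p>n$, the set of points with at least $k$ preimages has dimension at most $n_k$. The target of a stable map of corank at most one is Whitney stratified by the isomorphism types of its multi-germs.
\item[(S3)] A finite germ with $\Inst(f)\subseteq\{0\}$ is finitely determined, and $T\cA_e(f)$ contains all vector fields vanishing to sufficiently high order on $S$. It has a miniversal unfolding, with a smooth base whose tangent space is $T^1(f)=\theta(f)/T\cA_e(f)$. Every unfolding is isomorphic to its pull-back by a map whose differential is the Kodaira--Spencer map.
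\end{enumerate}

\subsection{Perverse sheaves}
Sheaves and complexes are complex analytically constructible, over a field $\K$. A \emph{sheaf} is always concentrated in degree zero. We write $K\in\pD a$ if the perverse cohomology of $K$ vanishes in degrees less than $a$. Let $\psi_t$ and $\phi_t$ be the unshifted nearby and vanishing cycle functors. The following can be found in \cite[Chapters 4 and 5]{Di} and \cite[Section 10.3]{KS}.
\begin{enumerate}
\item[(P1)] The class $\pD a$ is closed under extensions. Every sheaf lies in $\pD 0$. The constant sheaf on an $n$-dimensional manifold lies in $\pD n$.
\item[(P2)] Finite direct images preserve $\pD a$, and $\pD a\boxtimes\pD b\subseteq\pD{a+b}$. Restriction to the zero set of a holomorphic function takes $\pD a$ to $\pD{a-1}$, and so does $\phi_t$.
\item[(P3)] If $K\in\pD a$ has support of dimension at most $d$, then $\cH^i(K)=0$ for $i<a-d$.
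\item[(P4)] A sheaf on a Stein manifold has no cohomology in degrees above the dimension of its support.
\item[(P5)] Suppose that the complement of the zero set of a holomorphic function in an analytic space is smooth of pure dimension $a$, and let $\cL$ be a local system on it. Its extension by zero $\cL_!$ becomes perverse after the shift $[a]$.
\end{enumerate}

For a sheaf $\cG$ near the origin of $\C^p\times\C$, with last coordinate $t$, we abbreviate
\[
\Psi^i(\cG)=\cH^i(\psi_t\cG)_0=H^i(B_\epsilon\times\{\delta\};\cG),\qquad\Phi^i(\cG)=\cH^i(\phi_t\cG)_0.
\]
These groups carry a monodromy $h$, compatible with the long exact sequences. We have $\Phi^i=\Psi^i$ for $i\geq1$, $\Phi^i=0$ for $i<-1$, and an exact sequence
\begin{equation}\label{eqPhiPsi}
0\to\Phi^{-1}(\cG)\to\cG_0\to\Psi^0(\cG)\to\Phi^0(\cG)\to0,
\end{equation}
in which $h$ acts trivially on the stalk $\cG_0$.

We also need Massey's version of L\^e's attaching theorem \cite{Le}.

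\begin{thm}[{\cite[Propositions 1.12 and 1.14, Theorem 4.2]{Mas}}]\label{thmMassey}
Let $\mathcal P$ be a perverse sheaf near the origin of $\C^p\times\C$, let $l$ be a generic linear form and put $M=B_\epsilon\times\{\delta\}$. Then $\mathbb H^i(M,M\cap\{l=0\};\mathcal P)=0$ for $i\neq-1$.
\end{thm}

In \cite{Mas} this group is expressed, for any complex, as a sum of normal Morse groups of strata $X_\alpha$ in degree $i+1-\dim X_\alpha$. For a perverse sheaf these vanish unless $i=-1$.

\section{Multiple points and exterior powers}

\subsection{The alternating complex}
Let $G\colon X\to Z$ be a finite map between complex manifolds with $\dim X<\dim Z$, and put $\cF=G_*\K_X$. The stalks of $\cF$ are the spaces of functions on the fibres of $G$. The section $1$ is non-zero wherever $\cF$ is non-zero, so $(\Lambda^\bullet\cF,1\wedge\cdot\,)$ is stalkwise an exact Koszul complex on $G(X)$. Over $\C$, it is the alternating complex of \cite{GM}. We define
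\[
\cQ^k_G=\ker(\Lambda^k\cF\to\Lambda^{k+1}\cF).
\]
Then $\cQ^1_G$ is the constant sheaf on $G(X)$, and there are exact sequences
\begin{equation}\label{eqKoszul}
0\to\cQ^k_G\to\Lambda^k\cF\to\cQ^{k+1}_G\to0\qquad(k\geq1).
\end{equation}
At a point with $r\geq1$ preimages, the stalk of $\cQ^k_G$ has dimension $\binom{r-1}{k-1}$. In particular it is zero if $r<k$. For a $\cK$-finite map with $\dim X\geq\dim Z$ we only define $\cQ^1_G=\K_{\Delta(G)}$.

\subsection{Polynomial functors}
In characteristic zero, $\Lambda^k\cF$ is a summand of $\cF^{\otimes k}$, whose perverse degrees are easy to bound. To cover all characteristics, we treat all functors of a given degree together.

Let $\K$ be a prime field and let $P$ be a functor from finite-dimensional $\K$-vector spaces to themselves. Its $k$-th \emph{cross effect} $\cre_kP(V_1,\dots,V_k)$, introduced in \cite{EM}, is the image of the idempotent $\prod_i(1-P(\pi_i))$ on $P(V_1\oplus\dots\oplus V_k)$, where the projector $\pi_i$ kills $V_i$. It is exact in $P$. One says that $P$ has \emph{degree at most $k$} if $\cre_{k+1}P=0$. This passes to subfunctors and quotients, and holds for $\Lambda^k$ and for the $k$-th tensor power. Functors of degree $0$ are constant.

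\begin{lem}\label{lemFunctor}
If $P$ has degree at most $k\geq1$, there are a finite-dimensional space $W$ and a natural map $P(V)\to W\otimes V^{\otimes k}$ whose kernel has degree at most $k-1$.
\end{lem}

\begin{proof}
Since $\cre_{k+1}P=0$, the functor $\cre_kP$ is additive in each variable, hence linear, as $\K$ is prime. Thus $\cre_kP(V_1,\dots,V_k)\cong W\otimes V_1\otimes\dots\otimes V_k$ with $W=\cre_kP(\K,\dots,\K)$. The diagonal and the projection give a map
\[
\eta_P\colon P(V)\to P(V^{\oplus k})\to\cre_kP(V,\dots,V).
\]
Let $P'$ be its kernel. Since $\cre_kP'\subseteq\cre_kP$, we have $\eta_{P'}=0$. For $V=\bigoplus V_i$, compose $\eta_{P'}$ with the map induced by the $k$ projections $V\to V_i$. The result is the projection $P'(V)\to\cre_kP'(V_1,\dots,V_k)$, which is surjective. Hence $\cre_kP'=0$.
\end{proof}

Extend $P$ to all vector spaces by filtered colimits, and let $P(\cF)$ be the sheaf associated to $U\mapsto P(\cF(U))$. This construction commutes with inverse images. So $P(\cF)$ is constructible with stalks $P(\cF_z)$, and exact sequences of functors give exact sequences of sheaves.

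\begin{prop}\label{propPolynomial}
Let $G\colon X\to Z$ be a finite map between complex manifolds, with $c=\dim Z-\dim X>0$, and let $\cF=G_*\K_X$ for a prime field $\K$. If $P$ has degree at most $k$, then
\[
P(\cF)\in\pD{\dim Z-kc}.
\]
\end{prop}

\begin{proof}
Put $a_k=\dim Z-kc$. The sheaf $\cF^{\otimes k}$ is the restriction of $\cF^{\boxtimes k}\in\pD{k\dim X}$ to the diagonal of $Z^k$, which is locally given by $(k-1)\dim Z$ equations. By (P2), $\cF^{\otimes k}\in\pD{a_k}$.

We use induction on $k$, the case $k=0$ being (P1). For fixed $k\geq1$, we show by a second induction on $a\leq a_k$ that $P(\cF)\in\pD a$ for \emph{every} $P$ of degree at most $k$. This is clear for $a\leq0$. Lemma \ref{lemFunctor} gives exact sequences
\begin{gather*}
0\to P'(\cF)\to P(\cF)\to\mathcal I\to0,\\
0\to\mathcal I\to W\otimes\cF^{\otimes k}\to P''(\cF)\to0,
\end{gather*}
where $P'$ has degree at most $k-1$ and $P''$ has degree at most $k$. By the second induction $P''(\cF)[-1]\in\pD a$, hence $\mathcal I\in\pD a$. By the first induction $P'(\cF)\in\pD{a_{k-1}}\subseteq\pD a$. Therefore $P(\cF)\in\pD a$.
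\end{proof}

\section{Proof of Theorem \ref{thmDegrees}}

Let $\K$ be a prime field; statements over $\C$ follow by extension of scalars. In the next two results $p>n$, and we write $\cF=F_*\K$ and $\cQ^k=\cQ^k_F$. Then $\tilde H^q(Y_\delta;\K)=\Phi^q(\cQ^1)$.

\begin{lem}\label{lemBounds}
The following hold.
\begin{enumerate}
\item $\Phi^i(\cF)=0$ for all $i$.
\item $\Phi^i(\Lambda^k\cF)=0$ for $i<n_k-d$.
\item $\Psi^i(\cQ^k)=0$ for $i>\max(n_k,d)$. If $f_\delta$ is stable or $f$ is dimensionally correct, this holds for $i>n_k$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Vanishing cycles commute with finite direct images, and $t$ is a submersion on the source of $F$.

(2) Near a point of $\{t=0\}$ outside $\Inst(f)$, the unfolding $F$ is trivial. In suitable coordinates, of which $t$ is one, $\Lambda^k\cF$ is then pulled back from $\{t=0\}$. Hence $\phi_t\Lambda^k\cF$ is supported on $\Inst(f)$. By Proposition \ref{propPolynomial}, $\Lambda^k\cF\in\pD{n_k+1}$. Now apply (P2) and (P3).

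(3) The sheaf $\cQ^k$ is supported on the closure $Z_k$ of the set of points with at least $k$ preimages under $F$, which is analytic. By the same local triviality and (S2), $Z_k\cap\{t=0\}$ has dimension at most $n_k$ outside $\Inst(f)$. So it has dimension at most $\max(n_k,d)$, and the same is true of $Z_k\cap\{t=\delta\}$ by semicontinuity. We conclude by (P4).

If $f_\delta$ is stable, (S2) improves the bound on the support to $n_k$. If $f$ is dimensionally correct, the same follows from semicontinuity applied to the family $D^k(F)$, whose fibres are the spaces $D^k(f_t)$.
\end{proof}

\begin{prop}\label{propReduction}
Let $2\leq k\leq\kappa$, and suppose that $q<\min I_l$ for $2\leq l<k$. Then there is an isomorphism, compatible with the monodromy,
\[
\tilde H^q(Y_\delta;\K)\cong\Phi^{q-k+1}(\cQ^k).
\]
This applies in particular when $k$ is the least index with $q\in I_k$.
\end{prop}

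\begin{proof}
For $1\leq l<k$, the sequence \eqref{eqKoszul} gives an exact sequence
\[
\Phi^{q-l}(\Lambda^l\cF)\to\Phi^{q-l}(\cQ^{l+1})\to\Phi^{q-l+1}(\cQ^l)\to\Phi^{q-l+1}(\Lambda^l\cF).
\]
The outer terms vanish by Lemma \ref{lemBounds}, because $l=1$ or $q-l+1<n_l-d$. Composing the middle maps gives the isomorphism. For the last assertion, note that $q\leq\max I_k\leq\max I_l$ and $q\notin I_l$ for $2\leq l<k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmDegrees}]
The space $\Delta(f_\delta)$ has the homotopy type of a finite complex. If its $\tilde H^q$ vanishes over all prime fields, then its integral $\tilde H_q$ is zero and its integral $\tilde H_{q-1}$ is free. So it suffices to treat $A=\K$.

If $p\leq n$, the argument of \cite{LPZ} works over $\K$. The discriminant $\Delta(F)$ is a hypersurface, so $\phi_t\K_{\Delta(F)}\in\pD{p-1}$. This complex is supported on $\Inst(f)$, and we conclude by (P3) and (P4).

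Let $p>n$ and suppose that $q$ lies in no band. Assume first that $q>\max I_k$ for some $k$, and take the least such $k$. If $q>n$, we are done by (P4). Otherwise $q-k+1>\max(n_k,d)\geq0$, and we are done by Proposition \ref{propReduction} and Lemma \ref{lemBounds}(3).

In the remaining case $q$ lies below all bands, and $\tilde H^q(Y_\delta;\K)\cong\Phi^{q-\kappa+1}(\cQ^\kappa)$. This is zero for $q<\kappa-2$. For $q=\kappa-2$, the sequences \eqref{eqKoszul} and \eqref{eqPhiPsi} give injections
\begin{equation}\label{eqExceptional}
\tilde H^{\kappa-2}(Y_\delta;\K)\hookrightarrow\Phi^{-1}(\Lambda^\kappa\cF),\qquad\tilde H^{\kappa-2}(Y_\delta;\K)\hookrightarrow(\cQ^\kappa)_0 .
\end{equation}
The first target vanishes if $n_\kappa=d$, and the second if $|S|<\kappa$. This proves (1) and (2).

In an excess degree, $i=q-\kappa+1$ satisfies $i\geq0$ and $i>n_\kappa$. Thus $\tilde H^q(Y_\delta;\K)$ is a quotient of $\Psi^i(\cQ^\kappa)$, and (3) follows from Lemma \ref{lemBounds}(3).
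\end{proof}

\section{Monodromy for perturbations}

From now on $\K=\C$. We say that a sheaf has \emph{finite monodromy} if, for some analytic stratification, its restrictions to the strata are local systems with finite monodromy groups. The sheaves $\cQ^k_F$ have this property, since a finite map is a covering over the strata of a suitable stratification.

We need the monodromy theorem for such sheaves, and include a proof. Reducing to the top degree by hyperplane sections is classical for constant coefficients, see \cite{DS}. Cutting by a hypersurface which also contains the singularities of the sheaf is the idea of the basic lemma of Beilinson and Nori \cite{No}.

\begin{prop}\label{propMonodromy}
Let $\cG$ be a sheaf with finite monodromy near the origin of $\C^p\times\C$, and let $i\geq0$. Then $(h^N-1)^{i+1}=0$ on $\Psi^i(\cG)$ for some $N\geq1$.
\end{prop}

\begin{proof}
We use induction on the dimension of the support $X$ of $\cG$. We may replace $\cG$ by the extension by zero of its restriction to $\{t\neq0\}$, and assume that $X$ has dimension $m+1\geq1$ at the origin. Choose a holomorphic function $u$, divisible by $t$ and not identically zero on any $(m+1)$-dimensional component of $X$, such that $U=X\setminus\{u=0\}$ is smooth of pure dimension $m+1$ and $\cL=\cG|_U$ is a local system with finite monodromy. By (P5) and Theorem \ref{thmMassey}, after multiplying $u$ by a generic linear form we have $\Psi^i(\cL_!)=0$ for $i\neq m$.

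Consider the exact sequence $0\to\cL_!\to\cG\to\cG'\to0$. The sheaf $\cG'$ has finite monodromy and support of dimension at most $m$, so $\Psi^i(\cG')=0$ for $i\geq m$ by (P4). If $i>m$, then $\Psi^i(\cG)=0$. If $i<m$, then $\Psi^i(\cG)$ injects into $\Psi^i(\cG')$ and the induction applies. Finally, $\Psi^m(\cG)$ is a quotient of $\Psi^m(\cL_!)$, so only this last group remains.

Let $\pi\colon\tilde X\to\overline U$ be a resolution which is an isomorphism over $U$ and makes $\{u\circ\pi=0\}$ a normal crossing divisor. Let $\tilde\cL$ be the extension of $\cL$ by zero to $\tilde X$. Since $R\pi_*\tilde\cL=\cL_!$, there is an equivariant spectral sequence
\[
H^a\big(\pi^{-1}(0);\cH^b(\psi_{t\circ\pi}\tilde\cL)\big)\Longrightarrow\Psi^{a+b}(\cL_!),\qquad a,b\geq0.
\]
It has $m+1$ terms of total degree $m$. Hence it is enough to show that a power of $h$ is the identity on the sheaves $\cH^b(\psi_{t\circ\pi}\tilde\cL)$ along $\pi^{-1}(0)$.

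At a point of $\pi^{-1}(0)$, take coordinates in which the divisor is a union of coordinate hyperplanes and $t\circ\pi=w_1^{e_1}\cdots w_r^{e_r}$, with $e_1\geq1$. The flow $w_1\mapsto \exp(\sqrt{-1}\,\theta)w_1$ preserves small balls and the divisor, and lifts to $\cL$ by parallel transport. Let $\nu$ be a common multiple of the orders of the monodromy groups of $\cL$. At time $2\pi\nu$, both the flow and its lift are the identity, while $t$ has turned $\nu e_1$ times around the origin. Thus $h^{\nu e_1}=1$ on the stalk. Only finitely many $e_1$ occur, because $\pi^{-1}(0)$ is compact.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmMonodromy}]
Suppose that $q$ lies in a band, let $k$ be the least index with $q\in I_k$, and put $j=q-k+1\geq0$. Then $\tilde H^q(\Delta(f_\delta))\cong\Phi^j(\cQ^k_F)$. This is the definition of $\cQ^1_F$ if $p\leq n$, and Proposition \ref{propReduction} if $p>n$. The group is therefore a quotient of $\Psi^j(\cQ^k_F)$, and Proposition \ref{propMonodromy} gives the bound $j+1=J(q)$. In the exceptional degree, the second injection in \eqref{eqExceptional} shows that $h=1$. All other groups vanish by Theorem \ref{thmDegrees}.
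\end{proof}

Our source of large Jordan blocks is the following result.

\begin{thm}[{\cite[Theorem 1.1]{MT}}]\label{thmMT}
Let $g$ be a polynomial in $j+1\geq2$ variables which is convenient and Newton non-degenerate at the origin, and let $\lambda\neq1$. The number of Jordan blocks of size $j+1$ and eigenvalue $\lambda$ on $H^j(M_g)$ is the number of vertices $v$ of the Newton polyhedron which lie in the open positive orthant and satisfy $\lambda^{\gcd(v)}=1$.
\end{thm}

For $N\geq2$ and $j\geq0$ consider the following variant of Malgrange's example:
\begin{equation}\label{eqg}
g_j=(z_0\cdots z_j)^N+z_0^L+\dots+z_j^L,\qquad L>N(j+1).
\end{equation}
It is non-degenerate, since the exponents on each compact face are linearly independent. Its restriction to every non-zero coordinate subspace has an isolated critical point. For each $\lambda\neq1$ with $\lambda^N=1$, the monodromy on $\tilde H^j(M_{g_j})$ has a block of size $j+1$ and eigenvalue $\lambda$. This is Theorem \ref{thmMT} for $j\geq1$, and is clear for $j=0$.

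\begin{ex}\label{exStable}
Let $n\geq2$ and $\gamma(x,v)=(x_1\cdots x_{n-1})^2v+\sum x_i^{2n}+v^{2n}$. The unfolding
\[
F(x,y,t)=\big(x,\,y^2,\,y(\gamma(x,y^2)-t),\,t\big)
\]
is isomorphic, as a map, to a cross-cap times an identity. It thus satisfies the hypotheses of (c). The group $\tilde H^n(Y_\delta)\cong\Psi^{n-1}(\Lambda^2\cF)$ is the part of $H^{n-1}(M_{\gamma(x,y^2)})$ on which $y\mapsto-y$ acts by $-1$. The invariant part is $H^{n-1}(M_\gamma)$. By Theorem \ref{thmMT}, $\gamma(x,y^2)$ has a block of size $n$ with eigenvalue $-1$, and $\gamma$ has none. So $\tilde H^n(Y_\delta)$ has a block of size $n$.
\end{ex}

\section{Proof of Theorem \ref{thmConverse}}

We build one local model for each degree, place all the models inside one polynomial map, and then contract this map to a mono-germ by a $\C^*$-action.

If $p\leq n$, we may assume $n=p$. Indeed, our maps will have the form $(\xi,P(\xi,y))$, and adding squares of new variables to $P$ changes neither the discriminant nor the instability locus. So let $c=p-n\geq0$. Until Section \ref{secEnd} we assume $d<n$, and we put $m=n-d\geq1$.

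\subsection{Generic maps of corank one}

\begin{lem}\label{lemGeneric}
Let $P_\lambda\colon\C^{a-1}\times\C\to\C^{c+1}$ be an affine family of polynomial maps, let $\Omega\subseteq\C^a$ be open, and put $\ell=a+c+1$. Suppose that for any $r\leq\ell$ distinct points $(x,y_1),\dots,(x,y_r)$ of $\Omega$, the $\ell$-jets of $P_\lambda(x,\cdot)$ at $y_1,\dots,y_r$ take all possible values as $\lambda$ varies. Then, for almost all $\lambda$, all multi-germs of $(x,P_\lambda(x,y))$ on $\Omega$ are stable.
\end{lem}

\begin{proof}
For $\mu_1,\dots,\mu_r\geq1$, consider the equations
\[
P_\lambda(x,y_i)=w,\qquad\partial_y^\nu P_\lambda(x,y_i)=0\qquad(1\leq i\leq r,\ 0<\nu<\mu_i)
\]
in $x$, $w$ and distinct $y_1,\dots,y_r$. If $\mu_i$ is the order of $P_\lambda(x,\cdot)-w$ at $y_i$, then (S1) says that the multi-germ is stable exactly when these equations have independent differentials. By parametric transversality, for almost all $\lambda$ they do at all solutions in $\Omega$, for all $r\leq\ell$ and $\mu_i\leq\ell+1$. The solution set is then empty or of dimension
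\[
a+c-\sum_i\big((c+1)\mu_i-1\big).
\]
Each critical point contributes at least $\max(1,\mu_i-1)$ to the sum. Hence no fibre has $\ell$ critical points in $\Omega$ and no order exceeds $\ell$, so all cases are covered.
\end{proof}

\subsection{Local models}
Fix $N\geq2$. Let $q$ lie in a band, let $k$ be the least index with $q\in I_k$, and put $j=q-k+1$ and $g=g_j$, as in \eqref{eqg}.

\begin{lem}\label{lemModel}
There are a finite multi-germ $f^q\colon(\C^m,S_q)\to(\C^{m+c},0)$ with $\Inst(f^q)\subseteq\{0\}$, an unfolding $G^q$ of $f^q$ with parameters $(u,\tau)\in\C^d\times\C$, and a holomorphic germ $\iota_q$ from $(\C^{j+1},0)$ to the target of $G^q$, such that:
\begin{enumerate}
\item in suitable coordinates, all branches of $f^q$ have the form $(x,P(x,y))$ with $x\in\C^{m-1}$;
\item $\tau\circ\iota_q=g$, the sheaf $\iota_q^{-1}\cQ^k_{G^q}$ is constant of rank one, and
\[
\iota_q^*\colon\cH^j(\psi_\tau\cQ^k_{G^q})_0\to H^j(M_g)
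\]
is surjective;
\item unless $q$ is an excess degree, the restriction of $G^q$ to any small value $\tau\neq0$ is stable.
\end{enumerate}
\end{lem}

\begin{proof}
\emph{The case $c\geq1$.} We extend to $k$ branches the bi-germ which \cite{LPZ} associates to a hypersurface. Put $a=n_{k-1}=n_k+c$. We have $a>d$ and $n_k-d\leq j\leq\max(n_k,d)<a$. Let $s=\min(c,a-j)\geq1$ and define $H\colon\C^a\times\C\to\C^c$ by
\[
H(\xi,\tau)=\big(\xi_1,\dots,\xi_{s-1},\,g(\xi_s,\dots,\xi_{s+j})-\tau,\,0,\dots,0\big).
\]
Write $\C^p=\C^a\times(\C^c)^{k-1}$, with coordinates $(\xi,w_1,\dots,w_{k-1})$, and let $u$ be the last $d$ coordinates of $\xi$. Let $G^q$ be the inclusion in $\C^p\times\C$ of the $k$ submanifolds
\[
\{w_1=0\},\ \dots,\ \{w_{k-1}=0\},\quad\{w_1+\dots+w_{k-1}=H(\xi,\tau)\},
\]
and let $f^q$ be its restriction to $u=0$, $\tau=0$. Any $k-1$ branches of $f^q$ are in general position. All $k$ of them meet along the zero set of $H_0=H|_{u=0,\tau=0}$, and are in general position where $H_0$ is a submersion.

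If $s\geq a-d$, then $H_0$ has an isolated zero. Suppose $s<a-d$. Then $s=c$, since $s<c$ would give $n_k<j\leq d$ and $s=a-j\geq a-d$. Hence $s+j\geq a-d$, so all of $\xi_s,\dots,\xi_{a-d}$ occur in $g$, and $H_0$ is a submersion at its zeros other than the origin. In both cases $\Inst(f^q)\subseteq\{0\}$. A generic linear projection to $\C^{m-1}$ is a submersion on every branch, which gives (1).

The sheaf $\cQ^k_{G^q}$ is the constant sheaf of rank one on $\{w=0,\ H=0\}$. This set is the product of the graph of $g$ with a linear space. Taking for $\iota_q$ the parametrization of the graph gives (2). If $q$ is not an excess degree, then $j\leq n_k$ and $s=c$. For $\tau\neq0$ the map $H(\cdot,\tau)$ is then a submersion along its zero set, which gives (3).

\emph{The case $c=0$.} Here $k=1$ and $m-1\leq j=q\leq p-1$. Write $\xi=(x,u)\in\C^{m-1}\times\C^d$ and let $G^q(\xi,y,\tau)=(\xi,P,\tau)$, where
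\[
P=\int_0^yg(\eta,\xi_1,\dots,\xi_q)\,\mathrm d\eta-\tau y+\tau^R\alpha_0(y)+\sum_{i=1}^q\xi_i^R\alpha_i(y).
\]
Here $R$ is large and the $\alpha_i$ are generic polynomials of large degree. By Lemma \ref{lemGeneric}, the restriction $f^q$ to $u=0$, $\tau=0$ is stable on $\{x\neq0\}$. On $\{x=0\}$ its critical point at the origin is isolated. Hence $\Inst(f^q)\subseteq\{0\}$, and (1) is clear. By the same lemma, the restrictions to $\tau=1/\nu$, for $\nu=1,2,\dots$, are stable. The analytic set in (S1) misses these values of $\tau$, so its germ lies in $\{\tau=0\}$. This is (3).

For (2) we may discard $\xi_{q+1},\dots,\xi_{p-1}$, on which $P$ does not depend. Solving $\partial_yP=0$ for $\tau$ shows that $\Sigma=\Sigma(G^q)$ is the graph of a function $\tilde g(y,\xi)\equiv g$ modulo $\mathfrak m^R$. By finite determinacy, a change of coordinates takes $\tilde g$ to $g$. Let $\iota_q$ be $G^q|_\Sigma$ in these coordinates. By (3) and (S2), on $\{\tau=\delta\}$ the cokernel of the injection $\C_{\Delta(G^q)}\to G^q_*\C_\Sigma$ has support of dimension less than $q$. It has no $H^q$ by (P4), so $\iota_q^*$ is surjective.
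\end{proof}

\subsection{Gluing the models}
Fix a set $\mathcal D$ of degrees lying in the bands. We consider polynomial maps $\C^m\to\C^{m+c}$ of the form
\[
b(x,y)=\big(x,P_0(x,y),\dots,P_c(x,y)\big),\qquad\deg P_i\leq D+i.
\]
The \emph{leading part} of $b$ is obtained by keeping only the terms of degree $D+i$ in $P_i$.

\begin{lem}\label{lemGluing}
For $D$ large there is such a map $b_1$, with leading part $b_0$, and there are distinct points $v_q\in\C^{m+c}$, $q\in\mathcal D$, with the following properties. Let $\cB$ be the affine space of maps with leading part $b_0$.
\begin{enumerate}
\item The map $(x,P_0)$ is finite of degree $D$ for all $b\in\cB$, and $\Inst(b_0)=\{0\}$.
\item The map $b_1$ is stable away from the points $v_q$.
\item There is a holomorphic germ $\Theta\colon(\C^d\times\C,0)\to(\cB,b_1)$ such that, for every $q\in\mathcal D$, the germ of
\[
G(x,y,u,\tau)=\big(\Theta(u,\tau)(x,y),u,\tau\big)
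\]
at its critical points over $(v_q,0,0)$ is isomorphic to $G^q$, by isomorphisms preserving $u$ and $\tau$.
\end{enumerate}
\end{lem}

\begin{proof}
Write each $f^q$ as in Lemma \ref{lemModel}(1). By translations, place the points of all the $S_q$ at distinct points of the line $\{x=0\}$, and the targets at distinct points $v_q$ of $\{x=0\}$. Let $S'$ be the union of the $S_q$. Choose $R\geq m+c+1$ such that each $f^q$ is $R$-determined and $T\cA_e(f^q)$ contains all vector fields with zero $R$-jet. Take $D>R$ so large that polynomials of degree less than $D$ realize arbitrary $R$-jets at any $|S'|+m+c+1$ points. Let $b_1$ be generic among the maps which have the same $R$-jets as the $f^q$ along $S'$. Its leading part is then generic as well.

Lemma \ref{lemGeneric} applies to $b_1$ with $\Omega=\C^m\setminus S'$. By transversality, we may also assume that $v_q$ is a regular value of the restriction of $b_1$ to $\{x=0\}\setminus S'$, viewed as a map to $\{0\}\times\C^{c+1}$. Then $S_q$ is the whole set of critical points over $v_q$. This proves (2).

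The coefficient of $y^{D+i}$ in $P_i$ is non-zero, which gives the finiteness in (1). For $x\neq0$, the forms of degree $D+i$ restrict to arbitrary polynomials in $y$ of degree at most $D+i$. So Lemma \ref{lemGeneric} shows that $b_0$ is stable over $\{x\neq0\}$. At points with $x=0$ and $y\neq0$, the map $b_0$ is an immersion. If $c=0$ these points are not critical, and if $c\geq1$ the map is injective on them, because $y^D$ and $y^{D+1}$ determine $y$. At the origin $b_0$ is unstable, by the dimension count in Lemma \ref{lemGeneric} with $\mu_1=D$. This proves (1).

By determinacy, the germ of $b_1$ at $S_q$ is isomorphic to $f^q$. The family $\cB$ unfolds it, and (S3) gives a map $\sigma_q\colon(\cB,b_1)\to\cB_q$ to its miniversal base. Every class in $T^1(f^q)$ is represented by a variation of the components $P_i$ alone, and depends only on the $R$-jet of that variation. By the choice of $D$, the differential of $\sigma=(\sigma_q)\colon(\cB,b_1)\to\prod\cB_q$ is surjective. Let $\Theta$ be the composition of a local section of $\sigma$ with the map $(\C^d\times\C,0)\to\prod\cB_q$ inducing the $G^q$.
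\end{proof}

Let $\C^*$ act on the source with all weights $1$, and on the target with weights $(1,\dots,1,D,\dots,D+c)$. The induced action on $\cB$ is $P_i\mapsto t^{D+i}P_i(x/t,y/t)$. It extends holomorphically to $t=0$, with $0\cdot b=b_0$.

For $q\in\mathcal D$, we keep writing $k$ and $j$ for the associated integers.

\begin{lem}\label{lemSurjective}
Let $B_q$ be sufficiently small closed balls around the points $v_q$. If the closed ball $U\subset\C^d$ around $0$ and the number $\tau$ are small enough, then $\Theta(u,\tau)$ is stable outside $\bigcup B_q$ for all $u\in U$, and for each $q\in\mathcal D$ the restriction
\[
H^j(\C^{m+c}\times U\times\{\tau\};\cQ^k_G)\to H^j(B_q\times U\times\{\tau\};\cQ^k_G)
\]
is surjective.
\end{lem}

\begin{proof}
Let $O\subseteq\C^{m+c}\times\cB$ be the open set of pairs $(v,b)$ such that $b$ is stable over $v$. Over $O$, the universal family is locally a trivial unfolding. Its stratification by stable types is Whitney and $\C^*$-invariant, the strata are submersive over $\cB$, and the sheaves $\cQ^k$ are locally constant on them.

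Let $\varrho(v)=\sum|v_i|^{2e_i}$, with exponents chosen to make $\varrho$ weighted homogeneous. The strata of $b_0$ are $\C^*$-invariant, hence transverse to $\{\varrho=1\}$. So, for $b$ near $b_0$, the set $\{\varrho=1\}\times\{b\}$ lies in $O$ and $(\varrho,b)$ is a stratified submersion along it. By scaling, the same holds on $\{\varrho\geq\varrho_0\}\times\cB'$, for a ball $\cB'$ around $b_1$ and $\varrho_0$ large. The spheres $\partial B_q$ are transverse to the strata of $b_1$. By Lemma \ref{lemGluing}(2) and compactness, after shrinking $\cB'$ the set
\[
\Big(\C^{m+c}\setminus\bigcup\operatorname{int}B_q\Big)\times\cB'
\]
lies in $O$. Thom's first isotopy lemma, applied to $b$ on $\{\varrho\leq\varrho_0\}$ and to $(\varrho,b)$ on $\{\varrho\geq\varrho_0\}$, shows that this set with its boundary is a trivial stratified fibration over a sufficiently small $\cB'$.

Take $U$ and $\tau$ with $\Theta(U\times\{\tau\})\subset\cB'$. As $U$ is contractible, the cohomology of the pair $(\C^{m+c},\bigcup B_q)\times U\times\{\tau\}$ with coefficients in $\cQ^k_G$ is
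\[
H^\bullet\Big(\C^{m+c},\bigcup B_q;\cQ^k_{b_1}\Big)\cong H^\bullet(\C^{m+c};\cG).
\]
Here $\cG$ is the extension by zero of $\cQ^k_{b_1}$ from the complement of the points $v_q$, and the isomorphism comes from the conic structure at these points. By Lemma \ref{lemGluing}(2) and (S2), the support of $\cG$ has dimension at most $n_k-d$ if $c\geq1$, and at most $m-1$ if $c=0$. In both cases this is at most $j$. By (P4) the relative $H^{j+1}$ vanishes, which proves the lemma.
\end{proof}

\subsection{Contraction to a mono-germ}
For an integer $e\geq1$, define
\[
F(x,y,u,t)=\Big(\big(t\cdot\Theta(tu,t^e)\big)(x,y),\ u,\ t\Big).
\]
This is an unfolding of the finite mono-germ $f=b_0\times\id_{\C^d}$, which has corank one and instability locus $\{0\}\times\C^d$.

\begin{prop}\label{propContraction}
For all large $e$ and all $q\in\mathcal D$, there is a surjection
\[
\tilde H^q(\Delta(f_\delta))\to\tilde H^j(M_{g_j})
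\]
which takes $h$ to the $e$-th power of the Milnor monodromy of $g_j$. If $\mathcal D$ contains no excess degree, then $F$ is a stabilisation.
\end{prop}

\begin{proof}
Over $\{t\neq0\}$, the map $F$ is the pull-back of $G$ by
\[
\Xi(v,u,t)=(t^{-1}\cdot v,\,tu,\,t^e).
\]
Thus $\cQ^k_F=\Xi^{-1}\cQ^k_G$ there, and for fixed $t$ the map $\Xi$ is an isomorphism onto $\{\tau=t^e\}$. The assertion on stability follows from Lemmas \ref{lemModel}(3) and \ref{lemSurjective}.

Fix $q$, write $g=g_j$, and regard $\iota_q$ as a germ with values in the target of $G$ at $(v_q,0,0)$. Let $B'\subset\C^p$ be a Milnor ball for $\cQ^k_G$ and $\tau$ around $(v_q,0)$. Let $\rho<1$ be a Milnor radius for $g$ such that $\iota_q$ maps $\{|z|\leq\rho\}$ into $B'\times\C$. We may assume that $B_q\times\{0\}$ lies in the interior of $B'$.

Consider the set of points $z$ with $|z|\leq\rho$ at which $\mathrm dg$ and $\partial|z|^2$ are linearly dependent. It is compact and semialgebraic, and meets $\{g=0\}$ only at the origin. By the \L{}ojasiewicz inequality, $|g(z)|\geq|z|^\alpha$ on it for some $\alpha$. Take $e>2\alpha$. For small $t\neq0$, the function $|z|^2$ then has no critical points on $\{g=t^e\}$ with $|t|^2\leq|z|\leq\rho$. Hence
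\[
M_t=\{z: g(z)=t^e,\ |z|\leq|t|^2\}
\]
is a deformation retract of the Milnor fibre of $g$. Over a small circle in the $t$-plane, the groups $H^j(M_t)$ form a local system whose monodromy is the $e$-th power of that of $g$.

Put $U_t=\{|u|\leq|t|\}$. For small $t$ we have
\[
\iota_q(M_t)\subset B_q\times U_t\times\{t^e\}\subset B'\times\{t^e\}.
\]
By Lemma \ref{lemModel}(2), the map $\iota_q^*$ from $H^j(B'\times\{t^e\};\cQ^k_G)$ to $H^j(M_t)$ is surjective. Therefore so is the map from $H^j(B_q\times U_t\times\{t^e\};\cQ^k_G)$. By Lemma \ref{lemSurjective}, so is
\begin{equation}\label{eqBig}
\iota_q^*\colon H^j(\C^{m+c}\times U_t\times\{t^e\};\cQ^k_G)\to H^j(M_t).
\end{equation}

Now let $\epsilon<1$ be a Milnor radius for $F$. A point of $\iota_q(M_t)$ has the form $(v,u',t^e)$, with $v$ bounded and $u'=O(|t|^2)$. It is the image under $\Xi$ of $(t\cdot v,u'/t,t)$, which tends to the origin with $t$. For small $t$ we thus have
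\[
\iota_q(M_t)\subset\Xi(B_\epsilon\times\{t\})\subset\C^{m+c}\times U_t\times\{t^e\}.
\]
So \eqref{eqBig} factors through a surjection
\[
\Psi^j(\cQ^k_F)=H^j(B_\epsilon\times\{t\};\cQ^k_F)\to H^j(M_t).
\]
This map is induced by a map of families over the circle, so it is equivariant. It takes the image of the stalk $(\cQ^k_F)_0$ to constant functions: that stalk is zero if $k\geq2$, and consists of the constants if $k=1$. By \eqref{eqPhiPsi} we obtain a surjection $\Phi^j(\cQ^k_F)\to\tilde H^j(M_t)$. Finally, $\Phi^j(\cQ^k_F)\cong\tilde H^q(\Delta(f_\delta))$, by Proposition \ref{propReduction} if $c\geq1$ and by definition if $c=0$.
\end{proof}

\subsection{End of the proof}\label{secEnd}

\begin{proof}[Proof of Theorem \ref{thmConverse}]
(1) Suppose first that $d<n$. Let $\mathcal D$ be the set of $q$ with $E^q\neq0$. Choose $\nu,r\geq1$ such that all the eigenvalues are $\nu$-th roots of unity and $\dim E^q\leq r$ for all $q$. Apply Proposition \ref{propContraction} with $N=\nu(r+1)$ and a large $e\equiv r+1\pmod N$. Each $\nu$-th root of unity is the $e$-th power of $r+1$ of the $N$-th roots of unity, at least $r$ of which differ from $1$. So the $e$-th power of the monodromy on $\tilde H^j(M_{g_j})$ has at least $r$ blocks of size $j+1=J(q)$ for each $\nu$-th root of unity. It therefore has $E^q$ as a quotient.

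Now let $d=n$, so that $c\geq1$. The bands, the excess degrees and the function $J$ are the same as for $d=n-1$. Take the unfolding constructed for $d=n-1$ and multiply its components $P_1,\dots,P_c$ by $t$. Over $\{t\neq0\}$, this is a change of target coordinates. It commutes with the projection forgetting these $c$ components, which is finite on both images by Lemma \ref{lemGluing}(1). Since nearby cycles commute with finite direct images, $\tilde H^\bullet(Y_\delta)$ and $h$ are unchanged, and so is the stability of $f_\delta$. The new germ $f$ is finite, of corank one and generically $D$-to-one. Hence it is unstable over its whole image.

(2) Here $(\kappa-1)c\leq p-d<\kappa c$. Take $r\geq\kappa$ generic linear subspaces of codimension $c$ in $\C^{p-d}$. Any $\kappa-1$ of them are in general position, and any $\kappa$ of them meet only at the origin, where they are not in general position. Their inclusion has instability locus $\{0\}$. Translate the subspaces by $t$ times generic vectors. For small $t\neq0$, any $\kappa-1$ translates meet inside the ball and no $\kappa$ of them meet, so the perturbation is stable. All intersections with the ball are convex. By the nerve theorem, the image is homotopy equivalent to the $(\kappa-2)$-skeleton of an $(r-1)$-simplex, which is a bouquet of $\binom{r-1}{\kappa-1}$ spheres of dimension $\kappa-2$. The product with $\id_{\C^d}$ is the required multi-germ.
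\end{proof}

\end{document}
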